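\documentcl​ass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{APPROXIMATION OF PLANAR SOBOLEV HOMEOMORPHISMS UP TO THE BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $W^{1,p}$-homeomorphism of a Jordan domain, $1\leq p<\infty$, is a strong limit of diffeomorphisms of the whole plane. In an arbitrary bounded planar domain we characterize the homeomorphisms that are such limits.
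\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the approximation of Sobolev homeomorphisms by injective maps that are regular up to the boundary. Ball and Evans asked whether a homeomorphism of class $W^{1,p}$ is a limit of diffeomorphisms, or of piecewise affine homeomorphisms. One motivation comes from finite element computations in nonlinear elasticity (see Ball \cite{Ball}). In the plane the answer is affirmative, by Iwaniec-Kovalev-Onninen \cite{IKO} for $1<p<\infty$ and by Hencl-Pratelli \cite{HP} for $p=1$. Their approximating maps are however regular only inside the domain: the derivatives may be unbounded, and the triangulations are only locally finite. Finite triangulations were obtained by Daneri-Pratelli \cite{DP} and in \cite{HP} under additional assumptions on the domain and on the map.

Without the constraint of injectivity, approximation up to the boundary is possible in very rough domains. Lewis \cite{Lewis} proved that $C^\infty(\R^2)$ is dense in $W^{1,p}(\Omega)$ for every Jordan domain $\Omega$ and $1<p<\infty$, and Koskela-Zhang \cite{KZ} gave a different proof which includes $p=1$. We obtain the corresponding statement for homeomorphisms. We identify $\R^2$ with $\C$, and call a continuous injective map an \emph{embedding}.

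\begin{thm}\label{jordan}
Let $\Omega\subset\C$ be a Jordan domain and $1\leq p<\infty$. For every embedding $f\in W^{1,p}(\Omega,\C)$ there are $C^\infty$-diffeomorphisms $f_j:\C\to\C$ such that $f_j\to f$ in $W^{1,p}(\Omega,\C)$.
\end{thm}

Here $\partial\Omega$ may have positive area, and $f$ need not be bounded or have boundary values. A map that is $C^1$-close to a diffeomorphism on a closed disk is injective there, and so is a fine piecewise linear interpolant of a diffeomorphism. Hence $f$ is also a limit of polynomial maps of $\R^2$ that are injective on $\bar\Omega$, and of injective piecewise affine maps with \emph{finitely many} pieces.

Theorem \ref{jordan} is a special case of a characterization which holds without any assumption on the boundary or on the connectivity of the domain. After a reflection we may suppose that $f$ is sense-preserving. Fix a closed disk $D\subset\Omega$ with center $z_0$, and set
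$$
\alpha_f=\frac{df}{f-f(z_0)}-\frac{dz}{z-z_0}.
$$
An embedding is an open map, so $|f-f(z_0)|$ has a positive lower bound in $\Omega\setminus D$. Thus the coefficients of the $1$-form $\alpha_f$ belong to $L^p(\Omega\setminus D)$.

\begin{thm}\label{main}
Let $\Omega\subset\C$ be a bounded domain, $1\leq p<\infty$, and let $f\in W^{1,p}(\Omega,\C)$ be a sense-preserving embedding. The following are equivalent.
\begin{enumerate}
\item[(\textit{i})] There are $C^\infty$-diffeomorphisms $f_j:\C\to\C$ such that $f_j\to f$ in $W^{1,p}(\Omega,\C)$.
\item[(\textit{ii})] There are functions $u_j\in C^\infty(\C,\C)$ such that $du_j\to\alpha_f$ in $L^p(\Omega\setminus D)$.
\end{enumerate}
\end{thm}

The approximation problem with the injectivity constraint is in this way reduced to an unconstrained problem for a single function, the logarithm of the difference quotient of $f$ at $z_0$. If smooth functions are dense, only a topological condition remains.

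\begin{cor}\label{dense}
Let $\Omega$, $p$ and $f$ be as in Theorem \ref{main}, and suppose that $C^\infty(\C)$ is dense in $W^{1,p}(\Omega)$. Then $f$ is a $W^{1,p}$-limit of diffeomorphisms of $\C$ if and only if the winding numbers satisfy
\begin{equation}\label{winding}
\ind(f\circ\gamma,f(z_0))=\ind(\gamma,z_0)\quad\text{for every closed curve }\gamma\subset\Omega\setminus\{z_0\}.
\end{equation}
\end{cor}

As in \cite{KZ}, we keep $f$ essentially unchanged on a large compact subset of $\Omega$ and redefine it elsewhere. On the compact set we use the results of \cite{IKO} and \cite{HP}. Condition (\textit{ii}) provides an extension over the complementary components which has small energy in $\Omega$, but which is in general far from injective. Its energy outside $\Omega$ cannot be controlled, so an estimate for the total energy of an injective replacement would be of no use. We show instead that the folds of a piecewise affine map can be removed with a pointwise bound for the derivative (Proposition \ref{untangle}). This is done by uncrossing the preimages of the lines of a fine grid.

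The exchange of arcs across a bigon, which we use for the uncrossing, is classical; see Epstein \cite{Ep} and Hass-Scott \cite{HS}. The principle that a drawing of a triangulation can be made injective by shortening it goes back to Tutte \cite{Tutte} and Y.~Colin de Verdi\`ere \cite{CdV}. A discrete version in which no edge becomes longer is due to \'E.~Colin de Verdi\`ere-Despr\'e-Dubois \cite{CDD}. To pass from edges to faces we apply an extension theorem of Kovalev \cite{Kov}.

It is natural to expect that, at least in a simply connected domain, an embedding which is a limit of smooth maps of $\C$ is also a limit of diffeomorphisms of $\C$. This is false, and the obstruction may depend on $p$.

\begin{exm}\label{example}
Let $f(z)=1/z$. The following two domains are simply connected, and $f$ is a diffeomorphism in a neighbourhood of their closures.
\begin{enumerate}
\item[(a)] Let $\Omega=\{1<|z|<2\}\setminus(-2,-1)$. Then $f$ is not a $W^{1,p}$-limit of diffeomorphisms of $\C$ for any $p$.
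\item[(b)] Let $\Omega$ be the square $(-2,2)^2$ with the closed triangle with vertices $2$, $-1+i$, $-1-i$ removed. Then $f$ is a $W^{1,p}$-limit of diffeomorphisms of $\C$ if and only if $p\leq2$.
\end{enumerate}
\end{exm}

For simply connected domains and $p\leq 2$, the density assumption in Corollary \ref{dense} is also necessary.

\begin{cor}\label{converse}
Let $\Omega\subset\C$ be a bounded simply connected domain and $1\leq p\leq2$. Every embedding in $W^{1,p}(\Omega,\C)$ is a $W^{1,p}$-limit of diffeomorphisms of $\C$ if and only if $C^\infty(\C)$ is dense in $W^{1,p}(\Omega)$.
\end{cor}

Section \ref{notation} contains the notation, and Section \ref{prelims} the known results that we use. In Section \ref{approximation} we prove Theorem \ref{main}, assuming a lemma on the lengths of edges. In Section \ref{related} we deduce Theorem \ref{jordan} and the corollaries, verify Example \ref{example}, and finally prove the lemma.

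\section{Notation}\label{notation}

The area of a set $A\subset\C$ is denoted by $|A|$, its interior by $\inte A$, and the length of a curve $\gamma$ by $l(\gamma)$. We write $B(z,r)$ for an open disk and $|Df|$ for the operator norm of the derivative of $f$.

A \emph{polygon} is the closure of a bounded domain whose boundary consists of finitely many pairwise disjoint polygonal Jordan curves. It is a \emph{Jordan polygon} if there is only one such curve. A \emph{tiling} of a polygon $H$ is a finite collection of convex polygons with disjoint interiors and with union $H$. We do not require the tiles to meet side to side. The corners of the tiles are called \emph{vertices}. They divide the union of the boundaries of the tiles into segments, called \emph{edges}. A continuous map on $H$ is \emph{piecewise affine} if it is affine on each tile of some tiling.

If $\gamma\subset\C\setminus\{0\}$ is a Jordan curve, $V(\gamma)$ denotes the closure of the component of $\C\setminus\gamma$ that does not contain $0$. Thus $V(\gamma)$ is bounded exactly when $\ind(\gamma,0)=0$.

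\section{Preliminaries}\label{prelims}

The following observation will be used repeatedly in passing to limits. On a set of finite measure, if $a_j\to a$ in $L^p$ and the uniformly bounded functions $b_j$ converge to $b$ in measure, then $a_jb_j\to ab$ in $L^p$.

\subsection{Approximation in the interior}

\begin{thm}[\cite{IKO}, \cite{HP}]\label{interior}
Let $U\subset\C$ be a bounded domain, $1\leq p<\infty$, and let $f\in W^{1,p}(U,\C)$ be an embedding. Then there are $C^\infty$-diffeomorphisms $f_j:U\to f_j(U)$ such that $f_j\to f$ uniformly and in $W^{1,p}(U,\C)$.
\end{thm}

We need two standard complements. On a polygon contained in $U$, the maps $f_j$ may be replaced by piecewise affine embeddings, by linear interpolation on fine regular triangulations (see Munkres \cite{Mun}). On a closed disk contained in $U$, each $f_j$ agrees with a diffeomorphism of $\C$ (see Palais \cite{Pal}).

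\subsection{Lipschitz extension}

\begin{thm}[\cite{Kov}]\label{kovalev}
Every $\lambda$-Lipschitz embedding of the unit circle into $\C$ extends to a $C\lambda$-Lipschitz homeomorphism of $\C$, where $C$ is an absolute constant.
\end{thm}

A bi-Lipschitz change of variables and scaling give the form that we use.

\begin{lem}\label{extension}
Let $F$ be a convex polygon and let $h:\partial F\to\C$ be an embedding that is $\lambda$-Lipschitz with respect to arc length. Then $h$ extends to a $C_F\lambda$-Lipschitz homeomorphism of $F$ onto the closed Jordan domain bounded by $h(\partial F)$. The constant $C_F$ depends only on the similarity class of $F$.
\end{lem}

\subsection{Arcs in polygons}

By the piecewise linear Schoenflies theorem (see Moise \cite{Moise}), a piecewise affine homeomorphism between the boundaries of two Jordan polygons extends to a piecewise affine homeomorphism between the polygons. Moreover, a Jordan polygon can be mapped onto a square by a bi-Lipschitz homeomorphism of $\C$, and a given interior point can be sent to the center.

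A \emph{proper arc} in a polygon $H$ is a simple polygonal arc that meets $\partial H$ exactly in its two endpoints. Suppose that two proper arcs meet only in finitely many interior points of $H$, and that they cross at each of these. A \emph{bigon} of the two arcs is a Jordan polygon in $H$ whose boundary consists of a subarc of the first and a subarc of the second. The next lemma is the usual bigon criterion; see \cite{Ep} or Farb-Margalit \cite[Lemma 1.8 and Section 1.2.7]{FM}.

\begin{lem}\label{bigon}
If two proper arcs as above have no bigon, then in the universal cover of $H$ any lift of the first meets any lift of the second at most once.
\end{lem}

\section{Approximation in the $W^{1,p}$-norm}\label{approximation}

This section contains the proof of Theorem \ref{main}. We first explain how to replace a piecewise affine map by a homeomorphism.

\subsection{Removing the folds of a map}

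\begin{defn}
Let $H$ and $Y$ be polygons. A piecewise affine map $g:H\to Y$ is \emph{admissible} if it is homotopic relative to $\partial H$, through maps into $Y$, to a homeomorphism of $H$ onto $Y$.
\end{defn}

Suppose that $H$ and $Y$ are both topological disks or both annuli. Then every piecewise affine map $g:H\to Y$ which takes $\partial H$ homeomorphically onto $\partial Y$ is admissible. For disks this holds because $Y$ is contractible. For annuli, take coordinates $(s,t)\in(\R/\mathbb Z)\times[0,1]$ in $H$ and in $Y$, such that $g$ preserves each boundary circle, and let $\theta(s,t)$ be a lift of the first coordinate of $g$. The functions $\theta(\cdot,0)$ and $\theta(\cdot,1)$ are strictly monotone and have the same degree. Hence $(s,t)\mapsto((1-t)\theta(s,0)+t\theta(s,1),t)$ is a homeomorphism, and it is joined to $g$ by the linear homotopy.

\begin{lem}\label{edges}
Let $g:H\to Y$ be admissible, and fix a tiling of $H$ such that $g$ is affine on each tile. For every $\delta>0$ there is a homeomorphism $h:H\to Y$ such that $h=g$ on $\partial H$ and
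$$
l(h(e))\leq 5\,l(g(e))+\delta\quad\text{for every edge }e.
$$
\end{lem}

We prove Lemma \ref{edges} in Section \ref{related}. It has the following consequence.

\begin{prop}\label{untangle}
There is an absolute constant $C_0$ with the following property. Let $g:H\to Y$ be admissible. Then there is $L=L(g)$ such that for every $0<\epsilon<1$ we can find a Lipschitz homeomorphism $h:H\to Y$ and a set $E\subset H$ with $|E|<\epsilon$, for which
\begin{enumerate}
\item[(\textit{i})] $h=g$ on $\partial H$,
\item[(\textit{ii})] $|Dh|\leq C_0(|Dg|+\epsilon)$ almost everywhere in $H\setminus E$,
\item[(\textit{iii})] $|Dh|\leq L$ almost everywhere in $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Tile $H$ by triangles on which $g$ is affine, and cut each of them along an altitude into two right triangles. A right triangle is the union of a square placed at the right angle and two smaller triangles similar to the original one. The square takes up a proportion of the area that depends only on the similarity class. We repeat this subdivision until the union $E$ of the remaining triangles has area less than $\epsilon$. These triangles belong to finitely many similarity classes, which do not depend on $\epsilon$.

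Apply Lemma \ref{edges} to the resulting tiling, with $\delta$ equal to $\epsilon$ times the length of the shortest edge, and denote the homeomorphism by $h_1$. Set $h=g$ on $\partial H$. On every other edge $e$, let $h$ be the constant speed parametrization of $h_1(e)$ that agrees with $h_1$ at the endpoints.

Let $F$ be a tile and let $a$ be the value of $|Dg|$ on $F$. Each edge $e\subset\partial F$ satisfies $l(g(e))\leq a\,l(e)$. Therefore $h|_{\partial F}$ is an embedding that is $(5a+\epsilon)$-Lipschitz with respect to arc length. By Lemma \ref{extension} it extends to a $C_F(5a+\epsilon)$-Lipschitz homeomorphism of $F$ onto $h_1(F)$. Together these extensions form a Lipschitz homeomorphism of $H$ onto $Y$. The constant $C_F$ is absolute for the squares, and is bounded in terms of $g$ for the triangles.
\end{proof}

In particular, given any measurable set $\Omega$, any $1\leq p<\infty$ and any $\epsilon>0$, we can choose a Lipschitz homeomorphism $h:H\to Y$ with $h=g$ on $\partial H$ and
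\begin{equation}\label{weighted}
\int_{\Omega\cap H}|Dh|^p\leq C_0^p\int_{\Omega\cap H}|Dg|^p+\epsilon.
\end{equation}
The behaviour of $g$ outside $\Omega$ does not enter this estimate.

\subsection{Proof of Theorem \ref{main}}

After translations we may assume that $z_0=f(z_0)=0$. Write $U=\Omega\setminus D$, and note that $U$ is a domain.

\begin{proof}[Proof that \textup{(\textit{i})} implies \textup{(\textit{ii})}]
By Fubini's theorem there are a circle $\gamma=\partial B(0,r)\subset\inte D$ and a subsequence along which $f_j\to f$ uniformly on $\gamma$. Since $f$ is a sense-preserving embedding, $\ind(f\circ\gamma,0)=1$. Hence there is $c>0$ such that, for all large $j$, the curve $f_j\circ\gamma$ avoids $B(0,c)$ and winds once around it. As $f_j$ is a homeomorphism of $\C$, this gives $B(0,c)\subset f_j(B(0,r))$. Therefore $|f_j|\geq c$ on $\{|z|\geq r\}$.

The function $f_j(z)/z$ has winding number zero along $\gamma$, so it has a smooth logarithm on $\{|z|\geq r\}$. Multiplying this logarithm by a cutoff function that equals $1$ outside $D$, we obtain $u_j\in C^\infty(\C,\C)$ with
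$$
du_j=\frac{df_j}{f_j}-\frac{dz}{z}\quad\text{in }U.
$$
The functions $1/f_j$ are uniformly bounded in $U$ and converge to $1/f$ in measure. Thus $du_j\to\alpha_f$ in $L^p(U)$.
\end{proof}

\begin{proof}[Proof that \textup{(\textit{ii})} implies \textup{(\textit{i})}]
We divide the argument into four steps.

\smallskip
\noindent\underline{Step 1: Reduction to a bounded map.}
By the Poincar\'e inequality we may add constants to the functions $u_j$ so that they converge in $W^{1,p}_{loc}(U)$ to a function $u$ with $du=\alpha_f$. Locally $u$ differs by a constant from a branch of $\log(f/z)$. So $u$ is continuous, and after adding one more constant we have $f=ze^u$ in $U$.

Let $0<c<1$ be a lower bound for $|f|$ in $U$, and let $R>0$. Choose a bounded smooth function $\tau:\R\to\R$ with $0<\tau'\leq1$ and $\tau(t)=t$ for $\log c\leq t\leq R$. Define
$$
\Theta(w)=w\ \text{ if }|w|\leq e^R,\qquad \Theta(w)=e^{\tau(\log|w|)}\frac{w}{|w|}\ \text{ if }|w|>e^R.
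$$
Then $\Theta$ is a bounded, sense-preserving, $1$-Lipschitz embedding of $\C$, and $\Theta\circ f\to f$ in $W^{1,p}(\Omega,\C)$ as $R\to\infty$. It therefore suffices to approximate $\Theta\circ f$. Set
$$
v_j=\tau(\re u_j+\log|z|)-\log|z|+i\im u_j,
$$
and define $v$ from $u$ by the same formula. From now on we write $f$ for $\Theta\circ f$. Then $v_j\in C^\infty(\C\setminus\{0\},\C)$, and
\begin{equation}\label{logs}
f=ze^v\text{ in }U,\qquad v_j\to v\text{ in }L^p_{loc}(U),\qquad dv_j\to dv\text{ in }L^p(U).
\end{equation}
Since $\tau$ is bounded, we may fix $M$ such that $\bar\Omega\subset B(0,M)$ and
\begin{equation}\label{bounds}
\frac2M\leq|ze^{v_j}|\leq\frac M2\text{ in }\C\setminus\{0\},\qquad |f|\leq\frac M2\text{ in }\Omega,\qquad |f|\geq\frac2M\text{ in }U.
\end{equation}
We also fix closed squares $S_0$ and $S$ centered at $0$, with $\bar B(0,M)\subset\inte S_0$ and $S_0\subset\inte S$.

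\smallskip
\noindent\underline{Step 2: A decomposition of the plane.}
Let $\epsilon>0$. Choose a polygon $K\subset\Omega$ with $D\subset\inte K$ and
\begin{equation}\label{tail}
\int_{\Omega\setminus K}(1+|Df|^p)<\epsilon.
\end{equation}
Let $\Gamma_0,\dots,\Gamma_m$ be the boundary curves of $K$, where $\Gamma_0$ is the outer one. Set
$$
H_i=V(\Gamma_i),\qquad Y_i=V(f(\Gamma_i)).
$$
The two components of $\Omega\setminus\Gamma_i$ are mapped by $f$ to different sides of $f(\Gamma_i)$, and $f(0)=0$. Hence $f(\Omega\cap H_i)\subset Y_i$. By the first identity in \eqref{logs} we have $\ind(f\circ\Gamma_i,0)=\ind(\Gamma_i,0)$. So $Y_0$ is unbounded, while $Y_1,\dots,Y_m$ are bounded.

Let $K'\subset\Omega$ be a polygon obtained by attaching to $K$ a thin closed annular collar in $H_i$ along each $\Gamma_i$. The open set $f(\inte K')$ contains $f(\Gamma_i)$, and $f$ is injective. Therefore
$$
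E_i=\overline{f\big((\Omega\cap H_i)\setminus\inte K'\big)}
$$
is a compact subset of $\inte Y_i$. Choose a polygonal Jordan curve $\beta_i\subset\inte Y_i\cap\inte S_0$ that separates $f(\Gamma_i)$ from $E_i$, and for $i=0$ also from $\infty$. Then $Y_i'=V(\beta_i)$ satisfies
$$
E_i\subset\inte Y_i'\subset Y_i'\subset\inte Y_i.
$$
By the Schoenflies theorem and radial projection there is a locally Lipschitz retraction $r_i:\C\setminus\{0\}\to Y_i'$ which maps the complement of $Y_i'$ into $\beta_i$. For $i=0$ it is homotopic to the identity in $\C\setminus\{0\}$.

\smallskip
\noindent\underline{Step 3: An extension that need not be injective.}
Take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $K'$, and a polygon $P\subset\Omega$ with $\spt\chi\subset\inte P$. By Theorem \ref{interior} there are piecewise affine embeddings $f_j:P\to\C$ that converge to $f$ uniformly and in $W^{1,p}(\inte P,\C)$. In what follows $j$ is large.

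The function $v+\Log(f_j/f)$ is a continuous branch of $\log(f_j/z)$ on $P\setminus D$, and it converges to $v$ uniformly and in $W^{1,p}$. Define on $\C\setminus D$
$$
F_j=z\exp\Big(\chi\big(v+\Log(f_j/f)\big)+(1-\chi)v_j\Big).
$$
This map is locally Lipschitz, and it equals $f_j$ on $K'\setminus D$. The support of $\nabla\chi$ is a compact subset of $U$. Hence \eqref{logs} and \eqref{bounds} give
\begin{equation}\label{Fj}
\frac1M\leq|F_j|\leq M\text{ in }\C\setminus D,\qquad F_j\to f\text{ in }W^{1,p}(U,\C).
\end{equation}

Set $Y_{i,j}=V(f_j(\Gamma_i))$. By uniform convergence, $0\in f_j(\inte D)$. So the interiors of $Y_{0,j},\dots,Y_{m,j}$ are the components of the complement of the polygon $f_j(K)$. The curves $f_j\circ\Gamma_i$ and $f\circ\Gamma_i$ are homotopic in the complement of $Y_i'\cup\{0\}$. Comparing winding numbers, we see that $Y_i'\subset\inte Y_{i,j}$, and that $Y_{i,j}$ is unbounded only for $i=0$. Define $g_{i,j}:H_i\cap S_0\to Y_{i,j}\cap S_0$ by
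$$
g_{i,j}=f_j\ \text{ in }H_i\cap K',\qquad g_{i,j}=r_i\circ F_j\ \text{ in }(H_i\cap S_0)\setminus K'.
$$
The two formulas agree on $H_i\cap\partial K'$, because $f$ maps this curve into $E_i$, and so $f_j$ maps it into $\inte Y_i'$. Thus $g_{i,j}$ is Lipschitz.

In $\Omega\cap H_i$, the maps $g_{i,j}$ and $F_j$ differ only on the set
$$
A_{i,j}=\{z\in(\Omega\cap H_i)\setminus K':F_j(z)\notin Y_i'\}.
$$
On this set $|F_j-f|$ is at least the distance from $E_i$ to $\beta_i$, so $|A_{i,j}|\to0$. By \eqref{Fj}, we have $|Dg_{i,j}|\leq C|DF_j|$ with $C$ independent of $j$, and the functions $|DF_j|^p$ are uniformly integrable in $U$. It follows that $Dg_{i,j}\to Df$ in $L^p(\Omega\cap H_i)$. By \eqref{tail} we may now fix $j$ so that, with $g_i=g_{i,j}$,
\begin{equation}\label{small}
\int_K\big(|f_j-f|^p+|Df_j-Df|^p\big)<\epsilon,\qquad \sum_{i=0}^m\int_{\Omega\cap H_i}|Dg_i|^p<\epsilon.
\end{equation}

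The loop $g_0|_{\partial S_0}$ lies in the annulus $Y_0'\cap S_0$ and winds once around $0$. It is therefore homotopic in this annulus to the inclusion of $\partial S_0$. We may thus extend $g_0$ to a Lipschitz map $H_0\cap S\to Y_{0,j}\cap S$ that is the identity near $\partial S$ and maps $\inte S\setminus S_0$ into $Y_0'\cap\inte S$.

Each map
$$
g_i:H_i\cap S\to Y_{i,j}\cap S,\qquad 0\leq i\leq m,
$$
is now Lipschitz, is piecewise affine near the boundary, restricts to a homeomorphism of the boundaries, and takes interior points to interior points. Approximate it, uniformly and in $W^{1,p}$, by piecewise affine maps that agree with it in a fixed neighbourhood of the boundary. Sufficiently close approximations still take values in $Y_{i,j}\cap S$. So we may assume that each $g_i$ is piecewise affine and that \eqref{small} still holds. The two polygons are annuli for $i=0$ and disks for $i\geq1$, and hence each $g_i$ is admissible.

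\smallskip
\noindent\underline{Step 4: Conclusion.}
By \eqref{weighted} and \eqref{small} there are Lipschitz homeomorphisms $h_i:H_i\cap S\to Y_{i,j}\cap S$, with $h_i=f_j$ on $\Gamma_i$, such that
$$
\sum_{i=0}^m\int_{\Omega\cap H_i}|Dh_i|^p\leq(C_0^p+1)\epsilon.
$$
Let $h=f_j$ on $K$ and $h=h_i$ on $H_i\cap S$. Then $h$ is a Lipschitz homeomorphism of $S$ onto itself. Both $h$ and $f$ take values in $S$. Using \eqref{tail} and \eqref{small}, we get
$$
\int_\Omega\big(|h-f|^p+|Dh-Df|^p\big)\leq\big(1+(\diam S)^p+2^p(C_0^p+2)\big)\epsilon.
$$
The square $S$ was fixed before $\epsilon$, so the right-hand side is arbitrarily small.

Finally, apply Theorem \ref{interior} to $h$ in $\inte S$. On the disk $\bar B(0,M)$, which contains $\bar\Omega$, the resulting approximations agree with diffeomorphisms of $\C$. This proves (\textit{i}).
\end{proof}

\section{Jordan and related domains}\label{related}

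We now check condition (\textit{ii}) of Theorem \ref{main} in the situations described in the introduction. After that we return to Lemma \ref{edges}.

\begin{proof}[Proof of Corollary \ref{dense}]
Assume again that $z_0=f(z_0)=0$. Condition \eqref{winding} says that $f/z$ has a continuous logarithm in $\Omega\setminus\{0\}$. Every closed curve in $\Omega\setminus\{0\}$ is homotopic there to a curve in $\Omega\setminus D$, so it is enough to have such a logarithm in $\Omega\setminus D$. We saw in Step 1 that this follows from (\textit{ii}). Hence \eqref{winding} is necessary.

Conversely, suppose that the logarithm exists. Multiply it by a smooth function that vanishes near $0$ and equals $1$ outside $D$. We obtain $u\in W^{1,p}_{loc}(\Omega,\C)$ with $du\in L^p(\Omega)$ and $du=\alpha_f$ in $\Omega\setminus D$. Truncation of the real and imaginary parts of $u$ gives functions in $W^{1,p}(\Omega,\C)$ whose differentials converge to $du$ in $L^p(\Omega)$. By assumption these functions are $W^{1,p}$-limits of functions in $C^\infty(\C,\C)$. Thus (\textit{ii}) holds.
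\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
Replacing $f$ by $\bar f$ if necessary, we may assume that $f$ is sense-preserving. In a simply connected domain, the fundamental group of $\Omega\setminus\{z_0\}$ is generated by a small circle around $z_0$, and so \eqref{winding} holds. By \cite{KZ}, $C^\infty(\C)$ is dense in $W^{1,p}(\Omega)$ for every Jordan domain and every $1\leq p<\infty$. Corollary \ref{dense} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
Sufficiency follows as in the previous proof. For necessity, let $X$ be the closure of $C^\infty(\C,\C)$ in $W^{1,p}(\Omega,\C)$, and let $\varphi$ be a conformal map of $\Omega$ onto $B(0,1)$. If $g\in C_c^\infty(\C,\C)$ and $t$ is small, then $\varphi+t\,g\circ\varphi$ is an embedding in $W^{1,2}(\Omega,\C)\subset W^{1,p}(\Omega,\C)$. By assumption it belongs to $X$. Since $X$ is a linear space, $g\circ\varphi\in X$.

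Let $u\in W^{1,\infty}(\Omega)$. Then $u\circ\varphi^{-1}$ is a bounded function in $W^{1,2}(B(0,1))$, and so it is a $W^{1,2}$-limit of uniformly bounded functions $g_j\in C_c^\infty(\C)$. The conformal invariance of the Dirichlet integral and bounded convergence give $g_j\circ\varphi\to u$ in $W^{1,2}(\Omega)$. Hence $u\in X$. By \cite{KZ}, $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$ for every bounded simply connected planar domain, and the claim follows.
\end{proof}

\begin{proof}[Verification of Example \ref{example}]
We have $(f(z)-f(z_0))/(z-z_0)=-1/(z_0z)$, and so $\alpha_f=-dz/z$.

In (a) the slit has zero area. Condition (\textit{ii}) and Fubini's theorem would then imply that $dz/z$ has integral zero over almost every circle $\{|z|=r\}$, $1<r<2$, which misses $D$. This is false.

In (b) let $u$ be a branch of $-\log z$ in $\Omega$. It is bounded, and it extends smoothly to a neighbourhood of $\bar\Omega\setminus\{2\}$. If $p\leq2$, there are smooth functions $0\leq\psi_j\leq1$ that vanish near the point $2$, with $\psi_j\to1$ almost everywhere and $\|\nabla\psi_j\|_{L^p}\to0$. Each $\psi_ju$ is the restriction of a function in $C^\infty(\C,\C)$, and these functions give (\textit{ii}). Suppose next that $p>2$ and that (\textit{ii}) holds. The domain $\Omega\setminus D$ is a finite union of Lipschitz domains. By Morrey's inequality the functions $u_j$, after addition of constants, converge to $u$ uniformly in $\Omega\setminus D$. Then $u$ has a limit at the point $2$. But its limits from the two sides of the triangle differ by $2\pi i$.
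\end{proof}

\begin{proof}[Proof of Lemma \ref{edges}]
Let $\Gamma$ be the union of the edges. It contains $\partial H$, and every corner of $Y$ is the image of a vertex. Fix a homeomorphism $\phi:H\to Y$ that is homotopic to $g$ relative to $\partial H$.

Take a square grid of mesh $\eta$ in the target, translated so that no grid line contains the image of a vertex and no grid point lies on $g(\Gamma)$. A \emph{chord} is a component of the intersection of $Y$ with a grid line. A \emph{cell} is a component of the intersection of $Y$ with a closed grid square. The chords are proper arcs in $Y$ with pairwise distinct endpoints. A reflex corner of a cell is a corner of $Y$. So we may choose $\eta<\delta/9$ small enough that each cell is a Jordan polygon with at most one reflex corner.

For an edge $e$, let $n_e$ be the number of points of $e$ that $g$ maps to a grid line. Since $g$ is affine on $e$,
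\begin{equation}\label{count}
n_e\leq\frac{\sqrt2\,l(g(e))}{\eta}+2.
\end{equation}
By a \emph{system} we mean a family of proper arcs $\gamma_c$ in $H$, indexed by the chords $c$, with the following properties.
\begin{enumerate}
\item[(a)] The arc $\phi(\gamma_c)$ has the same endpoints as $c$, and is homotopic to $c$ in $Y$ with fixed endpoints.
\item[(b)] The arcs meet each other in finitely many points. None of these lies on $\Gamma$, and at each of them exactly two arcs meet and cross.
\item[(c)] Each edge $e$ contains at most $n_e$ points of $\bigcup_c\gamma_c$.
\end{enumerate}

\begin{lem}\label{system}
There is a system in which no two arcs have a bigon.
\end{lem}

\begin{proof}
We first show that systems exist. The preimage under $g$ of a grid line contains no vertex, so it is a compact polygonal $1$-manifold with its boundary on $\partial H$. For a chord $c$ on this line, $g^{-1}(c)$ is a union of components of this manifold. It has exactly two boundary points, because $g$ maps $\partial H$ homeomorphically onto $\partial Y$. Let $\gamma_c$ be the component that joins them.

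Since $g(\gamma_c)\subset c$ and $g$ is homotopic to $\phi$, property (a) holds. Property (c) is clear. Two arcs can meet only at a point which is mapped to a grid point. Such a point lies in the interior of a tile $F$. The map $g$ is invertible on $F$, for otherwise $g(F)\subset g(\Gamma)$. This gives (b).

Now take a system with the least possible number of crossings, and suppose that two of its arcs have a bigon. Choose a bigon $B$ of these two arcs that is minimal under inclusion. The two arcs meet $B$ only in its two sides. Indeed, a further subarc of one of them in $B$ would have its endpoints on the side belonging to the other, and would cut off a smaller bigon.

Exchange the two sides of $B$ between the two arcs. The new arcs are simple, and they have the same homotopy classes as before, since $B$ is a disk in $H$. At the two points where the sides of $B$ meet, the new arcs touch without crossing. We separate them there by small changes away from $\Gamma$ and from the other arcs. The union of all the arcs is unchanged near $\Gamma$, so (c) is preserved. We have obtained a system with two fewer crossings, which is a contradiction.
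\end{proof}

Fix a system as in Lemma \ref{system}.

\begin{lem}\label{straighten}
There is a piecewise affine homeomorphism $h_0:H\to Y$ such that $h_0=g$ on $\partial H$ and $h_0(\gamma_c)=c$ for every chord $c$.
\end{lem}

\begin{proof}
Identify the universal covers of $H$ and $Y$ by a lift of $\phi$. By (a), to each lift of a chord $c$ there corresponds a lift of $\gamma_c$ with the same endpoints. Two distinct lifted chords meet at most once. By Lemma \ref{bigon}, the same holds for two distinct lifted arcs.

A lifted arc divides the universal cover into two parts. The way in which it divides the remaining boundary points depends only on its endpoints, by the homotopy invariance of intersection numbers modulo $2$. Hence two lifted arcs cross if and only if the corresponding lifted chords do. In particular, arcs that belong to parallel chords are disjoint.

The lifted arcs that cross a given lifted arc $\gamma$ are therefore pairwise disjoint. One of them precedes another along $\gamma$ exactly when it separates the initial point of $\gamma$ from the endpoints of the other. This again depends only on the endpoints. So the crossings occur in the same order along the lifted arcs as along the lifted chords.

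These correspondences commute with the covering transformations. We obtain a piecewise affine homeomorphism of graphs
$$
k:\partial Y\cup\bigcup_c c\longrightarrow\partial H\cup\bigcup_c\gamma_c
$$
that equals $(g|_{\partial H})^{-1}$ on $\partial Y$, maps each $c$ onto $\gamma_c$, and lifts to a homeomorphism between the preimages of these graphs in the universal covers.

Let $Q$ be a cell. Its boundary lifts to a closed curve, and hence so does $k(\partial Q)$. Thus $k(\partial Q)$ is a Jordan curve that is null-homotopic in $H$, and it bounds a Jordan polygon $Q^*\subset H$.

For any chord $c$, the set $c\cap\partial Q$ is connected or empty, since $c$ meets the grid square containing $Q$ in a connected subset of $Y$. So $\gamma_c\cap\partial Q^*$ is connected or empty. The endpoints of $\gamma_c$ do not lie in $\inte Q^*$, and it follows that $\gamma_c$ does not meet $\inte Q^*$. Therefore $\inte Q^*$ is a component of $\inte H\setminus\bigcup_c\gamma_c$. Distinct cells have distinct boundaries, so they give distinct components.

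Extend $k$ over each cell to a piecewise affine homeomorphism $Q\to Q^*$. The resulting map $k:Y\to H$ is continuous and injective, and it takes $\partial Y$ onto $\partial H$. The set $k(\inte Y)$ is open and closed in $\inte H$, so $k$ is onto. We take $h_0=k^{-1}$.
\end{proof}

Let $e$ be an edge that is not contained in $\partial H$. By (c) and Lemma \ref{straighten}, the chords divide $h_0(e)$ into at most $n_e+1$ polygonal arcs. Each of these arcs lies, except possibly for its endpoints, in the interior of one cell. It remains to shorten them.

Every cell $Q$ has an interior point $o$ such that each ray from $o$ meets $\partial Q$ exactly once. This is clear if $Q$ is convex. Otherwise the bisector of the reflex corner cuts $Q$ into two convex polygons, and we take for $o$ the midpoint of the cut.

For $0<\kappa<1/2$, let $\rho$ be the homeomorphism of $[0,1]$ that fixes the endpoints, satisfies $\rho(1-\kappa)=\kappa$, and is affine on $[0,1-\kappa]$ and on $[1-\kappa,1]$. Define $\Phi$ on each cell by
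$$
\Phi\big(o+t(\xi-o)\big)=o+\rho(t)(\xi-o),\qquad \xi\in\partial Q,\quad 0\leq t\leq1.
$$
Then $\Phi$ is a homeomorphism of $Y$ that fixes the boundaries of all the cells.

Consider one of the arcs above, lying in a cell $Q$. In $\{t\leq1-\kappa\}$ the map $\Phi$ is a similarity with ratio $\kappa/(1-\kappa)$. So the image of this part of the arc has length $O(\kappa)$ as $\kappa\to0$. For small $\kappa$, the rest of the arc consists of at most two segments of length $O(\kappa)$ that end on $\partial Q$. Along each of them $t$ is monotone and $\xi$ has total variation $O(\kappa)$. The image of such a segment has length at most $\diam Q+O(\kappa)$.

There are finitely many arcs, and $2\diam Q\leq2\sqrt2\,\eta<3\eta$. We can therefore fix $\kappa$ so that the image of every arc has length at most $3\eta$. Set $h=\Phi\circ h_0$. Then $h=g$ on $\partial H$, and for every edge $e$ not contained in $\partial H$ we get from \eqref{count}
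$$
l(h(e))\leq3\eta(n_e+1)\leq3\sqrt2\,l(g(e))+9\eta\leq5\,l(g(e))+\delta.
$$
For the edges in $\partial H$ the estimate is trivial. Lemma \ref{edges} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, \emph{Singularities and computation of minimizers for variational problems}, Foundations of Computational Mathematics (Oxford, 1999), London Math. Soc. Lecture Note Ser. 284, Cambridge Univ. Press, 2001, 1--20.

\bibitem{CDD} \'E. Colin de Verdi\`ere, V. Despr\'e and L. Dubois, \emph{A discrete analog of Tutte's barycentric embeddings on surfaces}, Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA), 2025.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. 37 (1991), 201--212.

\bibitem{DP} S. Daneri and A. Pratelli, \emph{Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 567--589.

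\bibitem{Ep} D.~B.~A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Univ. Press, 2012.

\bibitem{HS} J. Hass and P. Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. 51 (1985), 90--120.

\bibitem{HP} S. Hencl and A. Pratelli, \emph{Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms}, J. Eur. Math. Soc. 20 (2018), 597--656.

\bibitem{IKO} T. Iwaniec, L.~V. Kovalev and J. Onninen, \emph{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. 201 (2011), 1047--1067.

\bibitem{KZ} P. Koskela and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on planar domains}, Arch. Ration. Mech. Anal. 222 (2016), 1--14.

\bibitem{Kov} L.~V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. 51 (2019), 622--632.

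\bibitem{Lewis} J.~L. Lewis, \emph{Approximation of Sobolev functions in Jordan domains}, Ark. Mat. 25 (1987), 255--264.

\bibitem{Moise} E.~E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Grad. Texts in Math. 47, Springer, 1977.

\bibitem{Mun} J.~R. Munkres, \emph{Elementary Differential Topology}, Ann. of Math. Stud. 54, Princeton Univ. Press, 1966.

\bibitem{Pal} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{Tutte} W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. 13 (1963), 743--767.

\end{thebibliography}

\end{document}
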